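\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exem}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Lt}{\mathbb{L}_2}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\fe}{f_\varepsilon}
\newcommand{\nn}{\mathbf{n}}

\begin{document}
\title[Optimal rates with a mismeasured covariate]{Optimal rates in a hazard model with a mismeasured covariate and an unspecified baseline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a proportional hazard model with relative risk $f_\beta(Z)$, where the covariate $Z$ has an unknown density and is observed with an additive error of known density. For a parametric baseline hazard, Martin-Magniette and Taupin obtained rates of convergence governed by the smoothness of $z\mapsto f_\beta(z)$. We obtain these rates with an unspecified baseline, and we require smoothness only from the coefficients of a polynomial equation solved by $f_\beta(z)$. Under Gaussian errors this gives the parametric rate for threshold, spline and step relative risks. We prove minimax lower bounds that match the rates. When the characteristic function of the error decays like a power or a stretched exponential, we show for families $f_0e^{\beta\nu}$ that such an equation is necessary as well as sufficient for the parametric rate. Under Gaussian errors we construct an analytic relative risk for which no polynomial rate is attainable.

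\medskip\noindent\textsc{R\'esum\'e.}
Nous \'etudions un mod\`ele \`a risques proportionnels dont la covariable est bruit\'ee et dont le risque de base est inconnu. La vitesse de notre estimateur d\'epend de la r\'egularit\'e des coefficients d'une \'equation polynomiale v\'erifi\'ee par le risque relatif. Nous obtenons la vitesse param\'etrique pour les mod\`eles \`a seuil sous un bruit gaussien, ainsi que des bornes inf\'erieures minimax.
\end{abstract}
\maketitle

\noindent\textit{Keywords:} censoring, change-point, deconvolution, errors in variables, minimax rate.

\noindent\textit{MSC Classifications: Primary 62N02, 62G20; Secondary 62C20.}

\section{Introduction}

Let $T$ be a failure time and $Z$ a real covariate such that
\begin{equation}\label{model}
\Pp(T>t\mid Z)=\exp\{-H^0(t)f_{\beta^0}(Z)\},\qquad 0\le t\le\tau .
\end{equation}
The relative risk $f_\beta$ is known up to $\beta\in\B\subset\R^m$. The cumulative baseline hazard $H^0$ and the density $g$ of $Z$ are unknown. The data are $n$ independent copies $(X_i,D_i,U_i)$ of
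\[
X=\min(T,C),\qquad D=\ind_{T\le C},\qquad U=Z+\varepsilon ,
\]
where $C$ is a censoring time and the error $\varepsilon$ has a known density $\fe$. We ask how fast $(\beta^0,H^0)$ can be estimated.

\subsection{Earlier results and ideas}
In the Cox model $f_\beta(z)=e^{\beta z}$, the score or the likelihood can be corrected for the error; see Nakamura \cite{Nak}, Kong and Gu \cite{KG}, Augustin \cite{Aug}, and Kukush and Chernova \cite{KC}. Wang et al.\ \cite{WCSK} treat the excess relative risk model, with an instrument observed on a subcohort. For a Cox model with a threshold, Agami, Zucker and Spiegelman \cite{AZS} compare several corrections under a Gaussian model for $Z$.

Another approach looks for estimating functions with conditional mean zero given $Z$. It was developed by Tsiatis and Ma \cite{TM} and Bonhomme \cite{Bon}, and carried to proportional hazards by Xu, Li and Song \cite{XLS}. It needs informative functions of this kind to exist.

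The closest work is that of Martin-Magniette and Taupin \cite{MT}, who allow a general relative risk and an unknown $g$. They take a parametric baseline and minimize a deconvolved least squares criterion with a weight $W$. Their main theorem bounds the quadratic risk in terms of the decay of $\fe^*$ and of the Fourier transforms of $Wf_\beta$ and $Wf_\beta^2$. It leaves three matters open. The baseline has to be parametric. A single kink or jump of $f_\beta$ leads, under Gaussian errors, to a bound slower than every power of $n$. Finally, no lower bound is given. In the companion paper on regression, Butucea and Taupin \cite{BT} introduce weights that depend on the parameter, and ask whether the parametric rate is attainable for all regression functions and all error densities.

\subsection{Our results}
Differentiating $e^{-yf(z)}$ in $y$ multiplies it by $-f(z)$. A polynomial equation satisfied by the relative risk therefore gives a linear differential equation, on the time scale $y=H^0(t)$, between quantities that can be estimated by deconvolution. After integration, this equation determines the time scale through a Volterra equation of the second kind. That is why the baseline needs no model.

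Theorem \ref{main} bounds the risk for $(\beta^0,H^0)$ in terms of the smoothness of the coefficients of the polynomial. Degree one gives the rates of \cite{MT}, now with an unspecified baseline. Higher degrees allow $f_\beta$ to switch arbitrarily among smooth branches. Theorem \ref{root} then gives the parametric rate in the four examples where \cite{MT} does not reach it, and in the Cox model with an unknown change-point. Multiplying the equations of several branches is a familiar device in subspace clustering \cite{VMS}.

Theorem \ref{lower} shows that the rates are minimax. Theorem \ref{iff} shows that the polynomial equation is also necessary for the parametric rate when the errors are not too smooth. Theorem \ref{analytic} gives an analytic relative risk with no polynomial rate under Gaussian errors. So the hazard version of the question in \cite{BT} has a negative answer.

Section 2 gives the assumptions, Section 3 the estimator and its risk, and Section 4 the lower bounds. Examples and comments follow in Sections 5 and 6. Section 7 and the Appendix contain the proofs.

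\section{Model, assumptions and notations}

\textbf{Notations.} We write $u^*(v)=\int e^{ivz}u(z)\,dz$, $\star$ for convolution, $\|\cdot\|_q$ for the $\mathbb L_q$ norm, and $|\cdot|$ for a Euclidean or Hilbert norm. The letters $K$ and $c$ denote positive constants that do not depend on $n$. We set $f=f_{\beta^0}$, and often write $f$ for $f(Z)$ inside expectations. The set $\B$ is compact and convex, with nonempty interior. For a known $M<\infty$, let $\mathbb H$ be the set of continuous strictly increasing functions $H$ on $[0,\tau]$ with $H(0)=0$ and $H(\tau)\le M$.

\medskip\textbf{Model assumptions.}
\begin{itemize}
\item[(A1)] $(T,Z)$, $C$ and $\varepsilon$ are mutually independent, $0\le C\le\tau$, $\Pp(C=\tau)>0$, and $g\in\Lt$.
\item[(A2)] $(\beta^0,H^0)\in\B\times\mathbb H$, $f_\beta\ge0$, and $f(Z)>0$ a.s. The map $\beta\mapsto f_\beta$ is continuous for convergence in measure on bounded intervals.
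\item[(A3)] $\fe$ is bounded and $\fe^*$ has no zero.
\item[(A4)] The ratio $f_\beta(Z)/f(Z)$ is a.s.\ constant only for $\beta=\beta^0$.
\end{itemize}
Assumption (A4) is the usual identifiability condition when the baseline can absorb a constant factor.

\medskip\textbf{The polynomial equation.} Fix $J\ge1$, a separable real Hilbert space $\mathcal E$, and known functions $p_{j,\beta}:\R\to\mathcal E$. Put
\[
P_\beta(s,z)=\sum_{j=0}^Jp_{j,\beta}(z)s^j .
\]
We drop the index $\beta$ at $\beta^0$, and a dot denotes the derivative in $\beta$ at $\beta^0$.
\begin{itemize}
\item[(A5)] Each map $\beta\mapsto p_{j,\beta}$ is $\mathcal C^1$ from $\B$ to $\Lt(\R;\mathcal E)$, $\E[|p_j(Z)|f(Z)]<\infty$, and $P(f(Z),Z)=0$ a.s.
\item[(A6)] $\E[p_J(Z)fe^{-yf}]\ne0$ for all $y\in[0,M]$. Moreover, if $b\in\R^m$ and a real $\mathcal C^\infty$ function $h$ satisfy, on some interval $(0,x)$,
\begin{equation}\label{ode}
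\E\Big[e^{-yf}\Big\{\dot P(f,Z)\,b+f\sum_{j=0}^Jp_j(Z)(f-\partial_y)^jh(y)\Big\}\Big]=0,
\end{equation}
then $b=0$ and $h$ is constant.
\end{itemize}
Assumption (A6) plays the role of a nonsingular Hessian. The next proposition reduces it to simple conditions. It uses the Gaussian translates
\[
\nn_\sigma(z)=\big(e^{-(z-\xi)^2/(4\sigma)}\big)_{0\le\xi\le1}\in\Lt[0,1],\qquad\sigma>0 .
\]

\begin{prop}\label{rank}
Under (A2) and (A5), Assumption (A6) holds in each of the following cases.

\textbf{a)} $P_\beta(s,z)=W(z)\mathbf e_\beta(z)\{s-f_\beta(z)\}$ with $W\ge0$. Here $f_\beta(z)$ is differentiable in $\beta$, and $\mathbf e_\beta(z)\in\R^{1+m}$ is continuous in $\beta$ with $\mathbf e_{\beta^0}=(f,\dot f)$. The coordinates of $(f,\dot f)$ are linearly independent modulo null sets of $Wg$.

\textbf{b)} $P_\beta=\nn_\sigma\Pi_\beta$, where $\Pi_\beta(s,z)$ is a real polynomial in $s$ whose coefficient of degree $J$ at $\beta^0$ is not a.s.\ zero. Its coefficients are $\mathcal C^1$ in $\beta$. They, their derivatives in $\beta$, and $f$ are bounded by $Ke^{K|z|}$. On the set $\mathcal Z=\{z:\partial_s\Pi(f(z),z)\neq0\}$, define $\dot f=-(\dot\Pi/\partial_s\Pi)(f(z),z)$. We require $\Pp(Z\in\mathcal Z)>0$ and, conditionally on $Z\in\mathcal Z$:
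\begin{itemize}
\item[(i)] $b^\top\dot f(Z)/f(Z)$ is a.s.\ constant only for $b=0$;
\item[(ii)] there is no $\lambda\in\mathbb C\setminus\{0\}$ such that $\Pi(f(Z)-\lambda,Z)=0$ a.s.
\end{itemize}
\end{prop}

Case a) with $\mathbf e_\beta=(f_\beta,\partial_\beta f_\beta)$ is the setting of \cite{MT}. The coefficients are then $Wf_\beta$, $Wf_\beta^2$ and their first derivatives in $\beta$, up to constant factors. The linear independence follows from the Hessian condition of \cite{MT} whenever the baseline family contains a free scale factor.

\section{Construction and study of the estimator}

\subsection{Construction}
For $w\in\Lt$, with real or Hilbert values, set
\[
\Psi(y;w)=\E[w(Z)e^{-yf}],\qquad\Phi(t;w)=\E[w(Z)\ind_{T>t}]=\Psi(H^0(t);w).
\]
For a frequency cut-off $\Omega$, let $w^\Omega$ have Fourier transform $w^*\ind_{[-\Omega,\Omega]}$, and let
\[
\widetilde w^\Omega(u)=\frac1{2\pi}\int_{-\Omega}^{\Omega}\frac{w^*(v)e^{-ivu}}{\overline{\fe^*(v)}}\,dv .
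\]
Put $N_n(t)=n^{-1}\sum_i\ind_{X_i\le t,D_i=1}$, $Y_n(t)=n^{-1}\sum_i\ind_{X_i\ge t}$ and $\bar F_n(t)=\exp(-\int_0^tdN_n/Y_n)$. We estimate $\Phi(t;w)$ by
\[
\widehat\Phi_\Omega(t;w)=\frac{\bar F_n(t)}{nY_n(t)}\sum_{i=1}^n\ind_{X_i\ge t}\,\widetilde w^\Omega(U_i).
\]

By (A5), $\sum_j(-\partial_y)^j\Psi(y;p_j)=0$ for $y>0$. Let $\mathcal P$ be the space of polynomials of degree less than $J$ with coefficients in $\mathcal E$, and let $I\phi(y)=\int_0^y\phi$. Integrating $J$ times gives
\begin{equation}\label{ident}
\sum_{j=0}^J(-1)^jI^{J-j}\Psi(\cdot\,;p_j)\in\mathcal P\qquad\text{on }[0,\infty).
\end{equation}
With $I_H\phi(t)=\int_0^t\phi\,dH$ and a cut-off $C_n$, this suggests the criterion
\begin{equation}\label{Sn}
S_n(\beta,H)=\inf_{\varpi\in\mathcal P}\ \sup_{t\le\tau}\Big|\sum_{j=0}^J(-1)^j\big[I_H^{J-j}\widehat\Phi_{C_n}(\cdot\,;p_{j,\beta})\big](t)-\varpi(H(t))\Big| .
\end{equation}

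The equation does not record which branch is active at which $z$, so a coarse second criterion is needed to exclude distant solutions. Define $C_n'$ by $\int_{|v|\le C_n'}|\fe^*|^{-2}=\sqrt n$, and put
\[
Q_n(\beta,H)=\sup_{t\le\tau}\big|\widehat\Phi_{C_n'}(t;\nn_1)-\widehat\Phi_{C_n'}(0;\nn_1e^{-H(t)f_\beta})\big| .
\]
The functions $w=\nn_1e^{-yf_\beta}$, for $(y,\beta)\in[0,M]\times\B$, form a compact subset of $\Lt$. Hence the known number $b_n=\sup_w\|w-w^{C_n'}\|_2$ tends to zero. Set $\eta_n=b_n^{1/2}+n^{-1/8}$.

Fix a sequence that is dense in $\B\times\mathbb H$ for the uniform distance. The estimator $(\widehat\beta,\widehat H)$ is the first term of this sequence that minimizes $S_n$, to within $1/n$, among the terms satisfying $Q_n\le\eta_n$. If there is no such term, or if $Y_n(\tau)=0$, we take the first term of the sequence.

\subsection{Asymptotic properties}
Let $\mathcal W$ consist of the functions $p_{j,\beta}$ and $\partial p_{j,\beta}/\partial\beta_i$, for all $i$, $j$ and $\beta\in\B$. Put
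\[
B(\Omega)=\sup_{w\in\mathcal W}\min_{q=1,2}\big\|w^*\ind_{|v|>\Omega}\big\|_q^2,\qquad
V(\Omega)=\sup_{w\in\mathcal W}\min_{q=1,2}\Big\|\frac{w^*}{\fe^*}\ind_{|v|\le\Omega}\Big\|_q^2 .
\]
Explicit rates follow from the two conditions below, which hold for all $v\in\R$.
\begin{itemize}
\item[(A7)] $|\fe^*(v)|\ge c(1+|v|)^{-\alpha}\exp(-\delta|v|^\rho)$.
\item[(A8)] $|w^*(v)|\le K(1+|v|)^{-a}\exp(-d|v|^r)$ for all $w\in\mathcal W$.
\end{itemize}
The six indices are nonnegative. Either $\rho,\delta>0$, or $\rho=\delta=0$ and $\alpha>1/2$. Likewise, either $r,d>0$, or $r=d=0$ and $a>1/2$.

\begin{theo}\label{main}
Assume (A1)--(A6), and let $1\le C_n\le n$.

\textbf{1)} With $\varphi_n^2=B(C_n)+\{1+V(C_n)\}/n$, we have
\[
\E\big[|\widehat\beta-\beta^0|^2+\|\widehat H-H^0\|_\infty^2\big]=O(\varphi_n^2).
\]

\textbf{2)} Under (A7) and (A8), $C_n$ can be chosen so that $\varphi_n^2$ is at most of the order given in Table \ref{rates}.
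\end{theo}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|}\hline
Row & Indices & $\varphi_n^2$\\\hline
1 & $r=\rho=0$, $a<\alpha+1/2$ & $n^{-(2a-1)/(2\alpha)}$\\
2 & $r<\rho$ & $(\log n)^A\exp\{-2d(\log n/(2\delta))^{r/\rho}\}$\\
3 & $r=\rho>0$, $d<\delta$ & $(\log n)^{A+2\alpha d/(\delta\rho)}\,n^{-d/\delta}$\\
4 & $r=\rho>0$, $d=\delta$, $a<\alpha+1/2$ & $(\log n)^{(2\alpha-2a+1)/\rho}\,n^{-1}$\\
5 & $r=\rho$, $d=\delta$, $a=\alpha+1/2$ & $n^{-1}\log n$ if $\rho=0$, else $n^{-1}\log\log n$\\
6 & all other cases & $n^{-1}$\\\hline
\end{tabular}
\medskip
\caption{Rates of convergence, with $A=\{1-2a-r-(r-1)_+\}/\rho$.}\label{rates}
\end{table}

These are the rates of \cite{MT}, but $(a,d,r)$ now measures the smoothness of the coefficients, which can be much greater than that of $f_\beta$. In row 5, \cite{MT} lists $n^{-1}$; the variance integral diverges logarithmically there, in their bound as in ours.

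If the baseline belongs to a compact parametric family with $\|H_\gamma-H_{\gamma^0}\|_\infty\ge c|\gamma-\gamma^0|$, then a minimizer of $\|H_\gamma-\widehat H\|_\infty$ estimates $\gamma^0$ at the same rate.

\begin{rem}[Uniformity]\label{unif}
Let $f_\beta$, $P_\beta$, $\beta^0$ and $g$ depend on $n$, with (A1)--(A3) and (A5) holding for each $n$. Suppose that:
\begin{itemize}
\item $f_\beta(z)$ is bounded and converges uniformly in $(\beta,z)$;
\item $p_{j,\beta}$ and $\partial_\beta p_{j,\beta}$ converge in $\Lt$, uniformly in $\beta$;
\item $\beta^0$ converges, and $g$ converges weakly in $\Lt$.
\end{itemize}
If the limit model satisfies (A1)--(A6), then Theorem \ref{main} remains valid, with $B$ and $V$ computed in the $n$-th model.
\end{rem}

\subsection{Consequence: the parametric rate for piecewise relative risks}
By a family of exponential polynomials we mean a real-valued finite sum of terms $c(\beta)z^ke^{\lambda(\beta)z}$, where $k\ge0$ is an integer and $c,\lambda$ are complex $\mathcal C^1$ functions on $\B$. A \emph{branch} is a ratio $f_{i,\beta}=\mathsf a_{i,\beta}/\mathsf b_{i,\beta}$ of two such families, with $\mathsf b_{i,\beta^0}\not\equiv0$.

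\begin{theo}\label{root}
Assume (A1)--(A4), and (A7) with $\rho\le2$. Suppose that $f(z)\le Ke^{K|z|}$ and that, almost surely, $f(Z)$ equals one of $J$ distinct branches $f_{1,\beta^0}(Z),\dots,f_{J,\beta^0}(Z)$. Let $\dot f(z)$ be the gradient in $\beta$ of the branch active at $z$. Suppose that:
\begin{itemize}
\item[(i)] $b^\top\dot f(Z)/f(Z)$ is a.s.\ constant only for $b=0$;
\item[(ii)] every branch is active with positive probability, or no two branches differ by a constant.
\end{itemize}
Take $P_\beta=\nn_\sigma\prod_{i=1}^J(\mathsf b_{i,\beta}\,s-\mathsf a_{i,\beta})$ with $\sigma>\delta$, and $C_n=n$. Then
\[
\E\big[|\widehat\beta-\beta^0|^2+\|\widehat H-H^0\|_\infty^2\big]=O(n^{-1}).
\]
\end{theo}

The sets on which the branches are active are arbitrary measurable sets.

\section{Optimality of the rates}

In this section $H^0(t)=t$ and $M\ge\tau$. The lower bounds hold for every estimator $\widetilde\beta$, even one that knows $H^0$ and the censoring law. Besides (A3) and (A7), we assume the following condition, of the kind used by Fan \cite{Fan}.
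\begin{itemize}
\item[(A9)] For large $|v|$, the function $\fe^*$ is $\mathcal C^1$ and
\[
|\fe^*(v)|+|v|^{-(\rho-1)_+}|(\fe^*)'(v)|\le K|v|^{-\alpha}\exp(-\delta|v|^\rho).
\]
\end{itemize}
It holds for Laplace, Cauchy and Gaussian errors.

\subsection{Minimax lower bounds}
Rows 4 to 6 of Table \ref{rates} are within a logarithmic factor of the parametric bound $1/n$. The next theorem treats the other rows, with $\varphi_n^2$ as in the table.

\begin{theo}\label{lower}
Let the indices belong to row 1, 2 or 3. For every large $n$ there are a relative risk $f_\beta$, $|\beta|\le1/2$, a polynomial $P_\beta$ of degree one, and two pairs $(\beta_i,g_i)$, $i=0,1$, with the following properties.

\textbf{1)} Assumption (A8) holds with a constant independent of $n$, and both sequences of models satisfy Remark \ref{unif}. In particular $\max_i\E_{\beta_i,g_i}|\widehat\beta-\beta_i|^2=O(\varphi_n^2)$.

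\textbf{2)} Every estimator satisfies
\[
\max_{i=0,1}\E_{\beta_i,g_i}|\widetilde\beta-\beta_i|^2\ \ge\
\begin{cases}c\,\varphi_n^2&\text{if }r\le1,\\ \varphi_n^{2+o(1)}&\text{if }r>1.\end{cases}
\]
\end{theo}

For $r\le1$ these models also obey the upper Fourier bounds imposed on $Wf_\beta$ and $Wf_\beta^2$ in \cite{MT}. The theorem therefore shows that the rates of that paper are optimal too.

\subsection{A necessary and sufficient condition for the parametric rate}
We now fix the model. Let $\mathcal A=\{u\in\Lt:u^*/\fe^*\in\Lt\}$. For $\rho=0$ this is the Sobolev space of order $\alpha$.

\begin{theo}\label{iff}
Let $\rho<1$ and $\E|\varepsilon|<\infty$. Let $f_\beta=f_0e^{\beta\nu}$, where $f_0$ is any measurable function bounded away from $0$ and $\infty$, and $\nu$ is bounded, real-analytic and nonconstant. Fix $\beta^0$ in the interior of $\B\subset\R$ and $g\in\Lt$ with $g(z)\ge c/(1+z^2)$. Put
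\[
\mathcal R_n=\inf_{\widetilde\beta}\ \sup\big\{\E_{\beta,\bar g}|\widetilde\beta-\beta|^2:\ |\beta-\beta^0|\le n^{-1/4},\ \|\bar g/g-1\|_\infty\le n^{-1/4}\big\}.
\]
Then $\mathcal R_n=O(1/n)$ if and only if there are an interval and finitely many real functions $u_1,\dots,u_J\in\mathcal A$ such that
\begin{equation}\label{cover}
\prod_{i=1}^J\{f_0(z)-u_i(z)\}=0\qquad\text{for almost every $z$ in that interval.}
\end{equation}
If \eqref{cover} holds, the estimator of Section 3 attains this rate without knowing $H^0$. Otherwise $n\mathcal R_n\to\infty$.
\end{theo}

\subsection{An analytic relative risk with no polynomial rate}

\begin{theo}\label{analytic}
Let $\rho>1$. There are a positive periodic function $f_0$, analytic in the strip $|\Im z|<1$, and a constant $K$, such that the model $f_\beta(z)=f_0(z)+\beta\sin z$, $|\beta|\le1/2$, satisfies (A2) and (A4) and, for every $\eta>0$,
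\[
\limsup_{n\to\infty}\ n^\eta\ \inf_{\widetilde\beta}\ \sup_{|\beta|\le1/2,\ g(z)\le K/(1+z^2)}\E_{\beta,g}|\widetilde\beta-\beta|^2=\infty .
\]
\end{theo}

\section{Examples}

In each example the baseline is unspecified, and the error satisfies (A3) and (A7) with $\rho\le2$. Theorem \ref{root} then gives a quadratic risk of order $1/n$. Examples \ref{exa}--\ref{exb} are Examples 5, 6, 7 and 10 in the arXiv version of \cite{MT}. For Gaussian errors, the bounds given there are slower than every power of $n$.

\begin{exem}[Cox model with an unknown change-point]
Let $f_\beta(z)=\exp\{\beta_1z+\beta_2(z-\beta_3)_+\}$, with $\beta^0_2\ne0$ and $g>0$ near $\beta_3^0$. The branches are $e^{\beta_1z}$ and $e^{(\beta_1+\beta_2)z-\beta_2\beta_3}$. Condition (i) holds because
\[
\dot f/f=\big(z,\ (z-\beta^0_3)_+,\ -\beta^0_2\ind_{z>\beta^0_3}\big).
\]
The position and size of the kink give (A4). All three parameters are estimated at the parametric rate.
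\end{exem}

\begin{exem}[Laplace relative risk]\label{exa}
Let $f_\beta(z)=1-\beta+\beta e^{-|z|/2}$ with $\B\subset(0,1)$. The branches are $1-\beta+\beta e^{\pm z/2}$. No further condition on $g$ is needed.
\end{exem}

\begin{exem}[Step relative risk]
Let $f_\beta(z)=1-\beta+\beta\ind_{[-1,1]}(z)$ with $\B\subset(0,1)$ and $0<\Pp(|Z|\le1)<1$. The branches are the constants $1$ and $1-\beta$.
\end{exem}

\begin{exem}[Polygonal relative risk]
For distinct known knots $z_1,z_2$, let $f_\beta(z)$ be the positive part of
\[
1+\beta_1z+\beta_2\{(z-z_1)_+-(-z_1)_+\}+\beta_3\{|z-z_2|^3-|z_2|^3\}.
\]
There are three polynomial branches. Besides $f(Z)>0$, it suffices that $\beta^0_2\beta^0_3\ne0$ and that $g$ charges the three intervals determined by the knots.
\end{exem}

\begin{exem}[Cauchy relative risk]\label{exb}
Let $f_\beta(z)=1/(1+\beta^2z^2)$ with $\B\subset(0,\infty)$. There is a single branch.
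\end{exem}

\section{Comments}

The estimator uses the independence of $C$ and $Z$ to recover $\Phi$, which gives access to the higher powers of $f$. It is defined by a nonconvex minimization, and we do not study its computation or its limit law. Theorem \ref{root} excludes parameter values at which two branches coincide.

Two gaps remain in the optimality results. For $r>1$, and in rows 4 and 5, the bounds match only up to a factor $\varphi_n^{o(1)}$. For $\rho\ge1$, we do not characterize the individual relative risks that admit the parametric rate. The proof of Theorem \ref{iff} passes from an entire equation to a polynomial one by localizing in $z$, and $\mathcal A$ contains no cut-off functions when $\rho\ge1$.

\section{Proofs}

We use the following fact several times. If $|\zeta(z)|\le Ke^{K|z|}$, then
\begin{equation}\label{total}
\E[\zeta(Z)\nn_\sigma(Z)]=0\quad\Longrightarrow\quad\zeta(Z)=0\ \text{ a.s.}
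\end{equation}
Indeed, the entire function $\xi\mapsto\E[\zeta(Z)e^{-Z^2/(4\sigma)}e^{\xi Z/(2\sigma)}]$ vanishes on $[0,1]$, and hence on the imaginary axis.

\subsection{Proof of Proposition \ref{rank}}
\textbf{a)} The first coordinate of $\E[p_1(Z)fe^{-yf}]$ is $\E[W(Z)f^2e^{-yf}]>0$. Equation \eqref{ode} reads
\[
\E\big[W(Z)e^{-yf}(f,\dot f)\{fh'(y)+b^\top\dot f\}\big]=0 .
\]
Its scalar product with $(h'(y),b)$ is $\E[W(Z)e^{-yf}\{fh'(y)+b^\top\dot f\}^2]=0$. Linear independence gives $b=0$ and $h'=0$.

\textbf{b)} The first part of (A6) follows from \eqref{total}. Next write $\Pi(f(z)-\lambda,z)=-\lambda R_z(\lambda)$, so that $R_z$ is a polynomial with $R_z(0)=\partial_s\Pi(f(z),z)$. Apply \eqref{total} to \eqref{ode} at rational $y$, and use continuity in $y$. For $g$-almost every $z\in\mathcal Z$ we obtain
\[
R_z(\partial_y)\big\{h'(y)+b^\top\dot f(z)/f(z)\big\}=0\qquad\text{on }(0,x).
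\]
Hence $h'(y)=\sum_\lambda c_\lambda(y)e^{\lambda y}$, a finite sum with uniquely determined polynomials $c_\lambda$. Since $R_z(0)\ne0$, we have $c_0=-b^\top\dot f(z)/f(z)$ for almost all such $z$. By (i), $b=0$ and $c_0=0$. If $c_\lambda\ne0$ for some $\lambda\neq0$, then $R_z(\lambda)=0$ for almost all such $z$, contrary to (ii). So $h'=0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}
Let $S$ and $Q$ be defined like $S_n$ and $Q_n$, with $\Phi$ in place of its estimators. Write $\Delta(\beta,H)=|\beta-\beta^0|+\|H-H^0\|_\infty$.

\subsubsection{Stochastic errors}
Put $N=\E N_n$, $Y=\E Y_n$, $\bar F(t)=\Pp(T>t)$ and $\varrho_n=\|N_n-N\|_\infty+\|Y_n-Y\|_\infty$. By the Dvoretzky--Kiefer--Wolfowitz inequality, $\E\varrho_n^p=O(n^{-p/2})$ for every $p$, and the event $\mathcal G_n=\{Y_n(\tau)\ge Y(\tau)/2\}$ fails with exponentially small probability. By (A1), $\bar F(t)=\exp(-\int_0^tdN/Y)$. Since $1/Y_n$ is monotone, an integration by parts gives $\|\bar F_n-\bar F\|_\infty\le K\varrho_n$ on $\mathcal G_n$.

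We have $\E\,\widetilde w^\Omega(z+\varepsilon)=w^\Omega(z)$, so $\Phi(t;w^\Omega)=\bar F(t)Y(t)^{-1}\E[\ind_{X\ge t}\widetilde w^\Omega(U)]$. Let
\[
\Gamma_n(t;\zeta)=\frac1n\sum_{i=1}^n\ind_{X_i\ge t}\,\zeta(U_i)-\E[\ind_{X\ge t}\,\zeta(U)].
\]
On $\mathcal G_n$, for all $t$, $w$ and $\Omega$,
\begin{equation}\label{dec}
|\widehat\Phi_\Omega(t;w)-\Phi(t;w)|\le K\big\{|\Gamma_n(t;\widetilde w^\Omega)|+\|w\|_2\,\varrho_n\big\}+|\Phi(t;w-w^\Omega)| .
\end{equation}
The last term is at most $\min\{\|g\|_2\|w-w^\Omega\|_2,\|w-w^\Omega\|_\infty\}$.

Take $\Omega=C_n$ and $w\in\mathcal W$. The last term of \eqref{dec} is then at most $KB(C_n)^{1/2}$. The density of $U$ is bounded and $C_n\le n$. So Plancherel's identity and the Cauchy--Schwarz inequality give
\[
\E|\widetilde w^{C_n}(U)|^2\le KV(C_n),\qquad\|\widetilde w^{C_n}\|_\infty^2\le KnV(C_n).
\]
By Lemma \ref{max}, $\E\sup_t|\Gamma_n(t;\widetilde w^{C_n})|^p\le K\{V(C_n)/n\}^{p/2}$, uniformly over $w\in\mathcal W$. For $p>\max(m,2)$, apply Morrey's inequality
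\[
\sup_\B|\phi|^p\le K\int_\B(|\phi|^p+|\nabla\phi|^p)
\]
to $\phi(\beta)=\Gamma_n(t;\widetilde p_{j,\beta}^{\,C_n})$, and take the supremum over $t$ inside the integral. We find that $E_n=\sup_{t,j,\beta}|\widehat\Phi_{C_n}(t;p_{j,\beta})-\Phi(t;p_{j,\beta})|$ satisfies
\begin{equation}\label{En}
\E[E_n^2\ind_{\mathcal G_n}]\le K\varphi_n^2,\qquad\text{and}\qquad\sup_{\beta,H}|S_n-S|\le KE_n .
\end{equation}
The second bound holds because each $I_H$ has norm at most $M$.

Now take $\Omega=C_n'$ and $\zeta(u)=(e^{-ivu}/\overline{\fe^*(v)})_{|v|\le\Omega}$. This is an element of $\Lt[-\Omega,\Omega]$ with squared norm $\sqrt n$, and $|\Gamma_n(t;\widetilde w^\Omega)|\le\|w\|_2|\Gamma_n(t;\zeta)|$. On $\mathcal G_n$, \eqref{dec} gives
\[
\sup_{\beta,H}|Q_n-Q|\le K\big\{\sup_t|\Gamma_n(t;\zeta)|+\varrho_n+b_n\big\}.
\]
By Lemma \ref{max} with $p=8$ and Markov's inequality, the event $\mathcal G_n'=\mathcal G_n\cap\{\sup|Q_n-Q|\le\eta_n/2\}$ has probability $1-O(1/n)$.

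\subsubsection{Localization}
The function $\Psi_*(y,\beta)=\E[\nn_1(Z)e^{-yf_\beta(Z)}]$ is continuous on $[0,M]\times\B$, and
\[
Q(\beta,H)=\sup_t|\Psi_*(H^0(t),\beta^0)-\Psi_*(H(t),\beta)| .
\]
So $Q\to0$ as $\Delta\to0$.

Conversely, let $Q(\beta_k,H_k)\to0$, and let $(x,\beta)$ be a limit point of $(H_k(\tau),\beta_k)$. By \eqref{total}, $xf_\beta(Z)=H^0(\tau)f(Z)$ a.s., so $\beta=\beta^0$ by (A4). Likewise, for any $t_k\in[0,\tau]$, a limit point $(y,y')$ of $(H_k(t_k),H^0(t_k))$ satisfies $yf(Z)=y'f(Z)$ a.s., so $y=y'$. Therefore
\begin{equation}\label{loc}
Q(\beta,H)\to0\quad\Longleftrightarrow\quad\Delta(\beta,H)\to0 .
\end{equation}

\subsubsection{The linearized equation}
Let $\Psi_j=\Psi(\cdot\,;p_j)$ and $\dot\Psi_j=\Psi(\cdot\,;\dot p_j)$. These functions are continuous on $[0,\infty)$ and $\mathcal C^\infty$ on $(0,\infty)$. By (A5), $\Psi_j'(y)=-\E[p_j(Z)fe^{-yf}]$ is continuous up to $y=0$. Define
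\[
\mathcal L(b,h)=\sum_{j=0}^J(-1)^jI^{J-j}\big(\dot\Psi_j\,b-h\Psi_j'\big).
\]
We claim that there is $\kappa>0$ such that, for all $x\in[H^0(\tau)/2,M]$, all $b\in\R^m$ and all $h\in\mathcal C[0,x]$ with $h(0)=0$,
\begin{equation}\label{coer}
\inf_{\varpi\in\mathcal P}\ \sup_{[0,x]}|\mathcal L(b,h)-\varpi|\ge\kappa\,(|b|+\|h\|_\infty).
\end{equation}

Suppose not. Then there are $x_k\to x$, $b_k\to b$, $h_k$ and $\varpi_k$ with $|b_k|+\|h_k\|_\infty=1$ and $\sup_{[0,x_k]}|\mathcal L(b_k,h_k)-\varpi_k|\to0$. The polynomials $\varpi_k$ are bounded on $[0,H^0(\tau)/2]$, so their coefficients are bounded. The terms of $\mathcal L(b_k,h_k)$ with $j<J$ contain an integral, so they are uniformly Lipschitz. Hence $h_k\Psi_J'=e_k+o(1)$ uniformly on $[0,x_k]$, where the $e_k$ are bounded and equicontinuous. By (A6), $\Psi_J'$ has no zero on $[0,M]$, and so
\[
h_k=\langle e_k,\Psi_J'\rangle/|\Psi_J'|^2+o(1).
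\]
Extend $h_k$ to $[0,M]$ by the constant $h_k(x_k)$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a continuous $h$. This limit is constant on $[x,M]$, and satisfies $h(0)=0$ and $|b|+\|h\|_\infty=1$.

Along the subsequence $\varpi_k$ converges as well, so $\mathcal L(b,h)\in\mathcal P$ on $[0,x]$. Solving this identity for $h$ as above expresses $h$ through its own primitives and smooth functions. By induction, $h$ is $\mathcal C^\infty$ on $(0,x)$. Differentiating $J$ times gives $\sum_j(-\partial_y)^j(\dot\Psi_jb-h\Psi_j')=0$. This is \eqref{ode}, since $(-\partial_y)^j(e^{-yf}h)=e^{-yf}(f-\partial_y)^jh$. By (A6), $b=0$ and $h=0$, a contradiction. This proves \eqref{coer}.

\subsubsection{Rate of convergence}
Given $(\beta,H)$, put $b=\beta-\beta^0$ and $h(y)=y-H^0(H^{-1}(y))$ for $0\le y\le H(\tau)$. Then $h(0)=0$ and $|b|+\|h\|_\infty=\Delta$. The substitution $y=H(t)$ turns $I_H$ into $I$. By (A5) and the uniform continuity of $\Psi_j'$ and $\dot\Psi_j$,
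\begin{equation}\label{taylor}
\Phi(t;p_{j,\beta})=\Psi(y-h(y);p_{j,\beta})=\Psi_j(y)+\dot\Psi_j(y)b-h(y)\Psi_j'(y)+o(\Delta),
\end{equation}
uniformly in $y$. No smoothness of $h$ is used here. By \eqref{ident}, the terms $\Psi_j(y)$ contribute an element of $\mathcal P$. So \eqref{coer} yields, for small $\Delta$,
\begin{equation}\label{stab}
\kappa\Delta/2\le S(\beta,H)\le K\Delta .
\end{equation}

Work on $\mathcal G_n'$. By \eqref{loc}, all points close enough to $(\beta^0,H^0)$ satisfy $Q_n\le\eta_n$. By \eqref{En} and \eqref{stab}, the infimum of $S_n$ over the admissible terms of the dense sequence is therefore at most $KE_n$. Thus $S(\widehat\beta,\widehat H)\le KE_n+1/n$. Also $Q(\widehat\beta,\widehat H)\le2\eta_n\to0$, so \eqref{stab} applies at $(\widehat\beta,\widehat H)$ for all large $n$. It gives $\Delta(\widehat\beta,\widehat H)\le K(E_n+1/n)$. Outside $\mathcal G_n'$, $\Delta$ is bounded. Part 1) now follows from \eqref{En}.

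For part 2), (A8) gives
\[
B(\Omega)\le K\Omega^{1-2a-r-(r-1)_+}e^{-2d\Omega^r}.
\]
In rows 1 and 3, $V(\Omega)$ is at most $K\Omega^{2\alpha}e^{2\delta\Omega^\rho}$ times this bound, and we solve $C_n^{2\alpha}e^{2\delta C_n^\rho}=n$. In row 2 the same holds with another power of $\Omega$. There we take $2\delta C_n^\rho=\log n-K\log\log n$ with $K$ large, so that $C_n^r=(\log n/(2\delta))^{r/\rho}+o(1)$. In rows 4 and 5, $V(\Omega)\le K\int_0^\Omega(1+v)^{2\alpha-2a}dv$, and we take $C_n=(\log n/\delta)^{1/\rho}$ if $\rho>0$, and $C_n=n$ if $\rho=0$. In row 6, $V$ is bounded and we take $C_n=n$. \hfill$\Box$

\subsubsection{Proof of Remark \ref{unif}}
The functions $\Psi(y;p_{j,\beta})$, their first derivatives in $y$ and $\beta$, and $\Psi_*$ converge uniformly on $[0,M]\times\B$. Indeed, each is the integral, against a weakly convergent density, of a family that converges uniformly in $\Lt$ to a compact family. Hence $Q$ converges uniformly, $\mathcal L$ converges in operator norm, and the remainder in \eqref{taylor} is $o(\Delta)$ as $n\to\infty$ and $\Delta\to0$.

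So in the $n$-th model, $Q\le2\eta_n$ still forces $\Delta\to0$, and \eqref{stab} holds with a fixed constant on a fixed neighborhood. The stochastic bounds use only $b_n\to0$ and bounds on $\|g\|_2$, $\|p_{j,\beta}\|_2$ and $1/Y(\tau)$. All of these persist. \hfill$\Box$

\subsection{Proof of Theorem \ref{root}}
The coefficients of $\Pi_\beta=\prod_i(\mathsf b_{i,\beta}s-\mathsf a_{i,\beta})$ and their derivatives in $\beta$ are exponential polynomials. After multiplication by $\nn_\sigma$, their Fourier transforms are bounded by $K\exp(-\sigma v^2+K|v|)$. So (A5) holds, and (A8) holds with $r=2$ and some $d>\delta$. This is row 6.

It remains to check Proposition \ref{rank} b). Distinct branches meet only on a countable set, so $Z\in\mathcal Z$ a.s., and the two definitions of $\dot f$ agree. Suppose that $f(Z)-\lambda$ is a.s.\ a root of $\Pi(\cdot,Z)$, for some $\lambda\ne0$. If $f_i$ is active with positive probability, then $f_i-\lambda$ equals another branch on a set of positive measure, and hence identically. This is impossible if no two branches differ by a constant. If every branch is active, iteration produces infinitely many branches $f_i-k\lambda$, which is impossible too. \hfill$\Box$

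\subsection{Proof of Theorem \ref{lower}}
Let $\mathsf m$ be Lebesgue measure on $[0,\tau)$ plus a unit mass at $\tau$. Put $\phi_t(s)=se^{-ts}$ for $t<\tau$, and $\phi_\tau(s)=e^{-\tau s}$. The data can be generated from $O=(\min(T,\tau),U)$ and an independent $C$. The density of $O$ with respect to $\mathsf m(dt)\,du$ is $[\{\phi_t(f_\beta)g\}\star\fe](u)$.

We use Le Cam's two-point bound \cite[Theorem 2.2]{Tsy}. If two laws of $O$ have $\chi^2$ divergence at most $1/n$, or total variation distance at most $1/(2n)$, then the maximal quadratic risk is at least an absolute constant times $|\beta_1-\beta_0|^2$.

\subsubsection{The two hypotheses}
Let $\mu$ be the smooth real function with $\mu(0)=0$ and $e^{i\mu(z)}=(2e^{iz}-1)/(2-e^{iz})$. Then $\mu'(z)=3/(5-4\cos z)$. For integers $k\ge3$ and $l\ge0$, and for $|\xi|\le1/4$, put
\begin{equation}\label{chi}
\vartheta(z)=kz+l\mu(z),\qquad q_\xi=\sin\vartheta+\xi\sin z,\qquad\chi_\xi=2\pi|\cos\vartheta|\,\ind_{|q_\xi|\le1/4}.
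\end{equation}
Let
\[
G(z)=\frac1{2\pi}\Big\{\frac{1-\cos z}{z^2}+\frac{1+\cos z}{(z-\pi)^2}\Big\}.
\]
This is an average of two Fej\'er densities. It satisfies $G\asymp(1+z^2)^{-1}$, and $G^*$ is supported by $[-1,1]$.

Set $g_{(\xi)}=G\chi_\xi$. Expand the periodic function $\phi(q_\xi)\chi_\xi$ in its Fourier series and use Lemma \ref{quad}. For every bounded Borel $\phi$,
\begin{equation}\label{match}
\{\phi(q_\xi)g_{(\xi)}\}^*(v)=2G^*(v)\int_{-1/4}^{1/4}\phi(y)\,dy,\qquad|v|\le k-2 .
\end{equation}
The right side does not depend on $\xi$. Taking $\phi=1$ shows that $g_{(\xi)}\le2\pi G$ is a probability density, which tends weakly to $G$ as $k\to\infty$.

The model is $f_\beta=1+\beta\sin z+\epsilon\sin\vartheta$. The two hypotheses are $(\beta,g)=(\xi\epsilon,g_{(\xi)})$ for $\xi=0$ and $\xi=1/4$. Under either of them $f_\beta=1+\epsilon q_\xi$. We choose
\begin{align*}
l&=\lceil k^{1-r}\rceil,&\epsilon&=l^{1/2}k^{-a}e^{-dk^r}&&\text{if }r<1,\\
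l&=0,&\epsilon&=k^{-a}e^{-d(k+2)^r}&&\text{if }r\ge1 .
\end{align*}

\subsubsection{Smoothness}
Take $P_\beta=W(z)(1,\sin z)\{s-f_\beta(z)\}$, and let $W_1$ stand for $W$ or $W\sin z$. For (A8) we have to bound the Fourier transform of $\epsilon W_1e^{i\vartheta}$; the other terms are immediate.

If $r\ge1$, take $W=G$. The transform is then bounded by $K\epsilon$ and supported by $\{|v|\le k+2\}$, which gives (A8).

If $r<1$, fix $r_1\in(r,1)$. Take a nonzero smooth $W\ge0$, compactly supported in $(0,\pi)$, with $|W^*(v)|\le Ke^{-c|v|^{r_1}}$. Since $\mu''\ne0$ on $(0,\pi)$, van der Corput's lemma gives $|(W_1e^{il\mu})^*(u)|\le Kl^{-1/2}$ for all $u$. Also $e^{il\mu}=\sum_{j\ge0}c_je^{ijz}$ with $|c_j|\le\min\{1,8^l(2/3)^j\}$, by Cauchy's estimate. Splitting this sum at $j=|u|/2$ gives
\[
|(W_1e^{il\mu})^*(u)|\le Ke^{-c|u|^{r_1}}\qquad\text{for }|u|\ge K_1l,
\]
with $K_1$ a large constant. Now put $u=v+k$.
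\begin{itemize}
\item If $|u|\le K_1l$, then $(1+|v|)^ae^{d|v|^r}\le Kk^ae^{dk^r}$, and the first bound gives (A8).
\item If $|u|>K_1l$, then $\epsilon(1+|v|)^ae^{d|v|^r}\le K|u|^{a+1/2}e^{d|u|^r}$, and the second bound gives (A8).
\end{itemize}
For $r\le1$, the same computation with $2\vartheta$ and $\epsilon^2$ bounds the transform of $Wf_\beta^2$.

As $k\to\infty$, both hypotheses converge, in the sense of Remark \ref{unif}, to the model $f_\beta=1+\beta\sin z$ with $\beta^0=0$ and $g=G$. That model satisfies (A4), and it satisfies (A6) by Proposition \ref{rank} a). This proves part 1), since the $k$ chosen below tends to infinity.

\subsubsection{The divergence}
Suppose that $|h|\le KG$ and that $h^*$ vanishes on $[-\Omega,\Omega]$, with $\Omega$ large. Since $\|h\|_2$ and $\|zh\|_2$ are bounded, Plancherel's identity and (A9) give
\begin{equation}\label{weight}
\begin{split}
\int(1+u^2)(h\star\fe)^2\,du&=\frac1{2\pi}\int\big\{|h^*\fe^*|^2+|(h^*\fe^*)'|^2\big\}\\
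&\le K\Omega^{2(\rho-1)_+-2\alpha}e^{-2\delta\Omega^\rho}.
\end{split}
\end{equation}
By \eqref{match}, this applies with $\Omega=k-2$ to the difference of the two functions $\phi_t(1+\epsilon q_\xi)g_{(\xi)}$, uniformly in $t$.

Next we bound the null density from below. Choose $R$ such that $\phi=\fe\ind_{[-R,R]}$ has integral at least $1/2$. By Lemma \ref{quad}, $\chi_0\star\phi'=\int\phi'$ for every integrable $\phi'$ with spectrum in $[-(k-2),k-2]$. Functions with compact spectrum are dense in $\mathbb L_1$, and $\chi_0\le2\pi$. So $\chi_0\star\phi\ge1/4$ for large $k$. It follows that the null density of $O$ is at least $c/(1+u^2)$. The $\chi^2$ divergence is therefore bounded by a constant times the right side of \eqref{weight}.

Let $k$ be the smallest large integer for which this bound is at most $1/n$. The risk is then at least $c\epsilon^2$. It remains to compare $\epsilon$ with $\varphi_n$.

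For $r\le1$ we have $\epsilon^2\asymp k^{1-r-2a}e^{-2dk^r}$. In row 1, $k\asymp n^{1/(2\alpha)}$, so $\epsilon\asymp\varphi_n$. In rows 2 and 3, $k=x_n+O(1)$, where
\[
2\delta x_n^\rho=\log n+\{2(\rho-1)_+-2\alpha\}\log x_n+O(1).
\]
If $r\le1$, then $k^r=x_n^r+O(1)$. In row 2, $x_n^r=(\log n/(2\delta))^{r/\rho}+o(1)$, and in row 3, $e^{2\delta x_n^\rho}\asymp nx_n^{-2\alpha}$. Both cases give $\epsilon\asymp\varphi_n$. If $r>1$, then $\log\epsilon\sim-d(\log n/(2\delta))^{r/\rho}\sim\log\varphi_n$. \hfill$\Box$

\subsection{Proof of Theorem \ref{iff}}
By (A7) and (A9), $1/|\fe^*|\asymp\omega$, where $\omega(v)=(1+|v|)^\alpha e^{\delta|v|^\rho}$. So Lemma \ref{alg} applies to $\mathcal A$.

\subsubsection{Sufficiency}
Choose the interval and the $u_i$ in \eqref{cover} with $J$ minimal. No two of the $u_i$ agree on a subinterval. Since they are continuous, we may shrink the interval and renumber them so that $u_1<\dots<u_J$ on it. By minimality, each $u_i$ equals $f_0$ on a set of positive measure in every subinterval.

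Take a nonzero $\chi\in\mathcal A$, $\chi\ge0$, supported in the interval. Set
\[
\Pi_\beta=\chi\prod_{i=1}^J(s-u_ie^{\beta\nu}),\qquad P_\beta=\nn_1\Pi_\beta .
\]
Then $\mathcal Z=\{\chi>0\}$ up to a null set, and $\dot f/f=\nu$ there. So condition (i) of Proposition \ref{rank} b) holds, and so does (A4). Condition (ii) holds as well: all roots are real, the lowest root rules out $\lambda>0$, and the highest rules out $\lambda<0$.

By Lemma \ref{alg}, $\sup_{w\in\mathcal W}\|\omega w^*\|_2<\infty$. Hence $V(n)\le K$ and $B(n)\le K\omega(n)^{-2}\le K/n$. Theorem \ref{main} and Remark \ref{unif} give $\mathcal R_n=O(1/n)$.

\subsubsection{Necessity}
We start from the information argument of van der Vaart \cite{vdV}. Let
\[
\dot\ell=\nu(Z)\{\ind_{T\le\tau}-f(Z)\min(T,\tau)\}.
\]
For bounded $h$ with $\E h(Z)=0$, the likelihood ratio of $O$ under $(\beta^0+\xi,g(1-\xi h))$ equals $1+\xi\,\E[\dot\ell-h(Z)\mid O]+O(\xi^2)$, uniformly.

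Suppose that $\E[\dot\ell\mid O]$ lies in the $\Lt$ closure of $\{\E[h(Z)\mid O]:h\text{ bounded}\}$. For any $\eta>0$ we can then choose a centered $h$ with $\E\{\E[\dot\ell-h(Z)\mid O]^2\}<\eta$. The two-point bound with $\xi=(n\eta)^{-1/2}$ gives $\liminf n\mathcal R_n\ge c/\eta$, with $c$ absolute. So $n\mathcal R_n\to\infty$.

Otherwise there is a square integrable $\psi(O)$ with $\E[\psi(O)\mid Z]=0$ and $\E[\psi(O)\dot\ell]\ne0$. We show that \eqref{cover} then holds. Put
\[
F(s,z)=\int\phi_t(s)\int\psi(t,u)\fe(u-z)\,du\ \mathsf m(dt),\qquad s\in\mathbb C .
\]
Then $F(f(z),z)=0$ for almost every $z$. Also $\E[\nu(Z)f\,\partial_sF(f,Z)]=\E[\psi(O)\dot\ell]\ne0$, so $F\not\equiv0$.

The density of $O$ is at least $c/(1+u^2)$, so $\psi_1=\psi/(u+i)$ belongs to $\Lt(\mathsf m\otimes du)$. The inner integral equals
\[
(z+i)\int\psi_1(t,u)\fe(u-z)\,du+\int\psi_1(t,u)(u-z)\fe(u-z)\,du .
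\]
Since $|\fe^*|+|(\fe^*)'|\le K/\omega$, both integrals belong to $\mathcal A$, with norm at most $K\|\psi_1(t,\cdot)\|_2$. So for every compact interval $\mathcal I$, the map $s\mapsto F(s,\cdot)$ is entire with values in the algebra $\mathcal A(\mathcal I)$ of Lemma \ref{alg}. In particular $F$ is jointly continuous.

We now argue as in the Weierstrass preparation theorem. Choose $z_0$ with $F(\cdot,z_0)\not\equiv0$, and a circle around the range of $f$ on which $F(\cdot,z_0)$ has no zero. For $z$ in an open interval around $z_0$, the number of zeros of $F(\cdot,z)$ inside this circle, counted with multiplicity, is constant. Let $z_1$ be a point of this interval at which the number of distinct zeros is largest. Surround these zeros by small disjoint circles $\gamma_i$, and let $m_i$ be their multiplicities.

Let $\mathcal I$ be a small compact interval around $z_1$. By Rouch\'e's theorem and the choice of $z_1$, for $z\in\mathcal I$ each $\gamma_i$ surrounds exactly one distinct zero of $F(\cdot,z)$, and there are no others inside the large circle. That zero is
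\[
s_i(z)=\frac1{2\pi\mathrm i\,m_i}\oint_{\gamma_i}s\,\frac{\partial_sF(s,z)}{F(s,z)}\,ds .
\]
By Lemma \ref{alg}, the integrand is a continuous function of $s$ with values in $\mathcal A(\mathcal I)$. Hence $s_i\in\mathcal A(\mathcal I)$. For almost every $z\in\mathcal I$, the real number $f(z)$ is one of the $s_i(z)$. So \eqref{cover} holds with $u_i=e^{-\beta^0\nu}\,\Re s_i$ on $\mathcal I$. \hfill$\Box$

\subsection{Proof of Theorem \ref{analytic}}
Let $f_0=1+\sum_{j\ge1}e^{-k_j}\sin(k_jz)$, where the integers $8\le k_1<k_2<\cdots$ are chosen below. This function is analytic for $|\Im z|<1$, and $f_\beta>0$. The ratio $f_\beta/f_{\beta^0}$ is analytic and equals $1$ at $z=0$, so (A4) holds.

Fix $j\ge2$. Use \eqref{chi} with $k=k_j$ and $l=0$, put $\epsilon=e^{-k}$, and consider again the hypotheses $(\xi\epsilon,g_{(\xi)})$ for $\xi=0$ and $\xi=1/4$. Then
\[
f_{\xi\epsilon}=1+\epsilon q_\xi+p+O(e^{-k_{j+1}}),
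\]
where $p=\sum_{i<j}e^{-k_i}\sin(k_iz)$ is a trigonometric polynomial of degree $k_{j-1}$. Let $L=\lfloor k/(2k_{j-1})\rfloor$. Since $|\phi_t^{(i)}|\le K^{i+1}$ on $[0,2]$, Taylor's formula gives
\[
\phi_t(f_{\xi\epsilon})=\sum_{i=0}^L\frac{p^i}{i!}\,\phi_t^{(i)}(1+\epsilon q_\xi)+O\Big(\frac{K^L}{L!}+e^{-k_{j+1}}\Big).
\]
Multiply the sum by $g_{(\xi)}$, and let $h$ be the difference between the two resulting functions. Then $|h|\le KG$. Each $p^i$ has degree at most $k/2$, so \eqref{match} shows that $h^*$ vanishes on $|v|\le k/2-2$. By \eqref{weight} and the Cauchy--Schwarz inequality, $\|h\star\fe\|_1\le Ke^{-ck^\rho}$.

The total variation distance between the two laws of $O$ is thus at most
\[
K\big\{e^{-ck_j^\rho}+K^L/L!+e^{-k_{j+1}}\big\}.
\]
For fixed $k_{j-1}$, the first two terms decay faster than any exponential in $k_j$, because $\rho>1$ and $L\log L/k_j\to\infty$. We can therefore choose the $k_j$ inductively so that the distance is at most $Ke^{-2jk_j}$ for every $j\ge2$. For $n_j=\lceil e^{jk_j}\rceil$ and $j$ large, the two-point bound gives a risk of at least $ce^{-2k_j}\ge cn_j^{-2/j}$. \hfill$\Box$

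\section{Appendix}

\begin{lem}\label{max}
Let $(X_i,\zeta_i)$ be i.i.d., with $\zeta_i$ in a separable Hilbert space, $\E|\zeta_1|^2\le v$ and $|\zeta_1|^2\le nv$. For every $p\ge2$,
\[
\E\sup_t\Big|\frac1n\sum_{i=1}^n\ind_{X_i\ge t}\,\zeta_i-\E[\ind_{X_1\ge t}\,\zeta_1]\Big|^p\le K_p(v/n)^{p/2}.
\]
\end{lem}
\begin{proof}
Symmetrize. Given the data, the sums over $\{i:X_i\ge t\}$ are partial sums of a single Rademacher series. The inequalities of L\'evy and Kahane \cite{LT} bound the left side by $K_pn^{-p}\E(\sum_i|\zeta_i|^2)^{p/2}$. By Rosenthal's inequality, this expectation is at most $K_p\{(nv)^{p/2}+n\E|\zeta_1|^p\}\le2K_p(nv)^{p/2}$.
\end{proof}

The next identity is a quadrature formula of Gauss--Szeg\H o type, related to the measures of Clark \cite{Cla}.

\begin{lem}\label{quad}
In the notation \eqref{chi}, for every bounded Borel $\phi$ and every integer $j$ with $|j|\le k-2$,
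\[
\frac1{2\pi}\int_0^{2\pi}\phi(q_\xi(z))\chi_\xi(z)e^{ijz}\,dz=2\,\ind_{j=0}\int_{-1/4}^{1/4}\phi(y)\,dy .
\]
\end{lem}
\begin{proof}
Fix $|y|\le1/4$. A period splits into $2(k+l)$ arcs on which $\sin\vartheta$ moves monotonically between $-1$ and $1$, and $q_\xi-y$ changes sign on each arc. As a rational function of $e^{iz}$, the function $q_\xi-y$ has poles of order $k$ at $0$ and $\infty$, and of order $l$ at $1/2$ and $2$. It therefore has exactly $2(k+l)$ zeros. So all its zeros are real and simple, there is one on each arc, and $q_\xi'$ has the sign of $\cos\vartheta$ at each of them. By a change of variables, the left side equals $\int_{-1/4}^{1/4}\phi(y)\Sigma_j(y)\,dy$, where
\[
\Sigma_j(y)=\sum_{z\in[0,2\pi):\ q_\xi(z)=y}\frac{e^{ijz}\cos\vartheta(z)}{q_\xi'(z)} .
\]
With $\Theta=e^{i\vartheta}$, this is the sum over one period of the residues of $e^{ijz}R(z)$, where
\[
R=\frac{\cos\vartheta}{q_\xi-y}=\frac{i(\Theta^2+1)}{\Theta^2-1+2i\Theta(\xi\sin z-y)} .
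\]
The function $R$ has no nonreal pole. In the upper half-plane $|\Theta(z)|\le e^{-k\Im z}$. By this bound and reflection, $R=\mp i+O(e^{-(k-1)|\Im z|})$ as $\Im z\to\pm\infty$. Integrate around a tall rectangle of width $2\pi$. The vertical sides cancel, and in the limit $2\pi i\,\Sigma_j(y)=4\pi i\,\ind_{j=0}$.
\end{proof}

The last lemma is a case of the theory of Beurling algebras; see Domar \cite{Dom}.

\begin{lem}\label{alg}
Let $\omega(v)=(1+|v|)^\alpha e^{\delta|v|^\rho}$ with $\rho<1$, and let $\mathcal A=\{u:\omega u^*\in\Lt\}$. For a compact interval $\mathcal I$, the restrictions of elements of $\mathcal A$ to $\mathcal I$ form, with the quotient norm, a unital Banach algebra $\mathcal A(\mathcal I)$ of continuous functions. It contains the real-analytic functions, and every element without a zero on $\mathcal I$ is invertible.
\end{lem}
\begin{proof}
If $|x|\le|v-x|$, then $|v-x|\ge|v|/2$ and, for $\rho>0$, $|v|^\rho\le|v-x|^\rho+\rho|x|^\rho$. Hence $\omega^{-2}\star\omega^{-2}\le K\omega^{-2}$, and the Cauchy--Schwarz inequality gives $\|uu'\|_{\mathcal A}\le K\|u\|_{\mathcal A}\|u'\|_{\mathcal A}$. The elements of $\mathcal A$ are continuous because $1/\omega\in\Lt$. Since $\rho<1$, $\mathcal A$ contains Gevrey cut-off functions and their products with real-analytic functions.

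A character of $\mathcal A$ has the form $u\mapsto(2\pi)^{-1}\int u^*e$ with $e/\omega\in\Lt$. Multiplicativity forces $e(v)=e^{-ivz}$ for some complex $z$. As $\omega$ grows more slowly than any exponential, $z$ is real. Because cut-offs exist, the characters of $\mathcal A(\mathcal I)$ are the evaluations at points of $\mathcal I$. Gelfand's theorem gives the last assertion.
\end{proof}

\end{document}
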